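\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Ex}[Th]{Example}
\newtheorem{Rem}[Th]{Remark}
\newcommand{\db}{\overline{\partial}}
\newcommand{\ddb}{i\partial\overline{\partial}}
\newcommand{\Oh}{\mathcal{O}}
\DeclareMathOperator{\dist}{dist}

\title{A Maximum Principle for $H^{\infty}$ on Coverings of
Projective Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Y$ be a covering of a projective manifold, and let $X\subset Y$ lie over
a positive-dimensional transverse intersection of divisors of a sufficiently
positive line bundle. For regular coverings, Brudnyi proved that restriction
maps $H^{\infty}(Y)$ isometrically onto $H^{\infty}(X)$. We give a short proof
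which uses neither the covering group nor L\'arusson's isomorphism theorem.
The maximum principle, applied on a level set, shows that
$F(Y)\subset\overline{F(X)}$ for every holomorphic function $F$ of slow
growth. Hence the extension of a bounded function given by the standard
$\db$-construction already has the right supremum norm.
\end{abstract}

\section{Introduction and Statement of the Result.}

\noindent{\bf 1.1. Extension with Slow Growth.}
Let $(M,\omega)$ be a connected projective manifold of dimension $n\geq2$ with
a K\"ahler form, and let $L$ be a hermitian holomorphic line bundle on $M$ with
curvature $\Theta>0$. Our convention is that $\Theta=-\ddb\log|e|^{2}$ for a
local holomorphic frame $e$. An {\em $L$-submanifold} is a nonempty set
\[
C=\{s_{1}=\dots=s_{k}=0\},\qquad 1\leq k\leq n-1,
\]
where the $s_{j}$ are holomorphic sections of $L$ whose differentials, in
local trivializations, are linearly independent along $C$. We fix such a $C$
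and a connected covering $\pi:Y\to M$, and put $X=\pi^{-1}(C)$. Objects lifted
from $M$ to $Y$ keep their names. Lengths and volumes refer to $\omega$, which
is complete on $Y$.

\begin{Ex}
If $M\subset\mathbb{CP}^{N}$ and $L=\Oh(d)|_{M}$, then $k$ generic
hypersurfaces of degree $d$ cut out an $L$-submanifold of $M$, by Bertini's
theorem.
\end{Ex}

Given a smooth $\phi:Y\to\mathbb{R}$ with bounded differential, write
$\Oh_{\phi}(Y)$ for the Hilbert space of holomorphic functions $F$ on $Y$ with
$\int_{Y}|F|^{2}e^{-\phi}<\infty$, and likewise $\Oh_{\phi}(X)$. L\'arusson
proved the following by the $L^{2}$ method ([L1, Th.~3.1], [L2, Th.~1.2]).

\begin{Th}\label{lar}
If $\Theta\geq\ddb\phi+\epsilon\omega$ with $\epsilon>0$, then restriction is
an isomorphism of $\Oh_{\phi}(Y)$ onto $\Oh_{\phi}(X)$.
\end{Th}

We quote this result for comparison only. When $Y$ is the ball, L\'arusson
asked whether the extension of a bounded function is bounded.

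\medskip
\noindent{\bf 1.2. Statement of the Main Result.}
Let $\delta$ be the distance to a point $o\in Y$. Napier [N] constructed a
smooth function $\tau$ with $d\tau$ and $\ddb\tau$ bounded and
\[
c_{1}\delta\leq\tau\leq c_{2}\delta+c_{3},\qquad 0<c_{1}\leq c_{2}.
\]
Choose $c>0$ with $\int_{Y}e^{-c\tau}<\infty$ and put $A=cc_{2}/c_{1}$. Brudnyi
[B, Th.~1.3] answered L\'arusson's question by showing that, if $\pi$ is
regular and
\begin{equation}\label{bru}
\Theta>\ddb(A\tau),
\end{equation}
then every bounded holomorphic function on $X$ extends uniquely to one on $Y$,
with the same supremum norm. Here (\ref{bru}) is meant with a uniform margin
$\epsilon\omega$, since [B] applies Theorem~\ref{lar} to $A\tau$ (see also
Remark~\ref{point}). It holds for all high powers of any positive line bundle.
We prove his theorem in the following form, where $H^{\infty}$ denotes the
algebra of bounded holomorphic functions with the supremum norm
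$\|\cdot\|_{\infty}$.

\begin{Th}\label{main}
Suppose that there is a smooth $\phi:Y\to\mathbb{R}$ such that
\begin{itemize}
\item[{\rm(a)}] $d\phi$ and $\ddb\phi$ are bounded,
\item[{\rm(b)}] $e^{-\phi}$ is integrable on $Y$,
\item[{\rm(c)}] $\Theta\geq\ddb\phi+\epsilon\omega$ for some $\epsilon>0$.
\end{itemize}
Then the restriction $\rho:H^{\infty}(Y)\to H^{\infty}(X)$ is a surjective
isometry.
\end{Th}

Brudnyi's theorem is the case $\phi=A\tau$, where (b) holds because
$A\tau\geq c\tau$. One may also take $\phi=c\tau$, so the factor $c_{2}/c_{1}$
is unnecessary. So is the regularity of $\pi$.

The proof in [B] applies Theorem~\ref{lar}, with bounds for the inverse map,
to the two weights $c\tau$ and $A\tau$. It compares $\tau$ with its translates
under the covering group and deduces from uniqueness that extension commutes
with the group. An estimate on a fundamental compact set then spreads over
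$Y$, and its constant is removed by taking powers of the function. A related
argument in [L2, Th.~2.1] shows that extension is multiplicative; it too uses
both halves of Theorem~\ref{lar}, for the weight $3c\tau$.

Here one application of the maximum principle, Lemma~\ref{range}, gives
boundedness, uniqueness and equality of norms together. If slowly growing
extensions are taken for granted, as in [B], that lemma is the entire proof.
We construct the extensions as well, in Lemma~\ref{ext}. This is the standard
$\db$-argument behind [L1], and it is short because the data are bounded and
no bound for the norm of the solution is needed. The estimate
(\ref{est}) is adapted from the proof of injectivity in [L2, Sect.~1]. What we
add is its use on a level set, modelled on the classical proof that the
complement of an ample divisor contains no compact curve.

\medskip
\noindent{\bf 1.3. Consequences and Examples.}
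Since $\rho$ is an isomorphism of Banach algebras, we obtain as in
[B, Cor.~1.4]:

\begin{Cor}
If {\rm(a)--(c)} hold, composition with $\rho$ maps the maximal ideal space of
$H^{\infty}(X)$ homeomorphically onto that of $H^{\infty}(Y)$.
\end{Cor}

\begin{Ex}
(Compare [L2, Sect.~4] and [B, Ex.~1.5].) Let $Y$ be the unit ball of
$\mathbb{C}^{n}$, $\lambda=-\log(1-|z|^{2})$ and $\omega=\ddb\lambda$. Then
$d\lambda$ is bounded, and $\omega^{n}$ is a constant multiple of
$e^{(n+1)\lambda}$ times Lebesgue measure. So $\phi=t\lambda$ satisfies (a)
and (b) for $t>n$, and Theorem~\ref{main} applies whenever $\Theta>n\omega$
on $M$.
\end{Ex}

\begin{Rem}\label{point}
For a regular covering with group $G$, Theorem~\ref{main} applies even if
(\ref{bru}) is only assumed pointwise. This is not used below. It suffices to
find $0<a<A$ with $e^{-a\tau}$ integrable, for then
$\Theta-\ddb(a\tau)\geq(1-a/A)\Theta$. If $c_{1}<c_{2}$, take $a=c$. If
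$c_{1}=c_{2}$, then $\tau-c_{1}\delta$ is bounded, and we must check that the
exponent $t=cc_{1}$ in the convergent series $\sum_{g\in G}e^{-t\delta(go)}$
can be lowered. Let $N(r)$ count the $g$ with
$\delta(go)\leq r+2\operatorname{diam}M$. Splitting shortest paths gives
$N(r+r')\leq N(r)N(r')$, and dominated convergence gives $N(r)e^{-tr}\to0$.
Hence $N(r_{0})\leq e^{t'r_{0}}$ for some $r_{0}>0$ and $0<t'<t$. Then
$N(r)=O(e^{t'r})$, so the series converges for every exponent above $t'$.
\end{Rem}

\section{Proof of Theorem 1.3.}

Assume (a)--(c). The letter $b$ denotes positive constants which may change
from line to line but do not depend on the point of $Y$.

\begin{Lm}\label{range}
Every $F\in\Oh_{\phi}(Y)$ satisfies $F(Y)\subset\overline{F(X)}$. In
particular, $\sup_{Y}|F|=\sup_{X}|F|$.
\end{Lm}

\begin{proof}
Put $|s|^{2}=\sum|s_{j}|^{2}$ and $R=\operatorname{diam}M$. By transversality
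and compactness, $\dist(\cdot,C)\leq b|s|$ on $M$. So each $y\in Y$ is joined
to $X$ by a lifted path of length at most $\min\{R,b|s(y)|\}$. Cauchy's
estimate, in the lifts of finitely many charts of $M$, gives
$|dF|^{2}\leq b\int_{B(y,R+1)}|F|^{2}$ along this path. Since $d\phi$ is
bounded, it follows that
\begin{equation}\label{est}
\dist\bigl(F(y),F(X)\bigr)^{2}\leq
b\,|s(y)|^{2}e^{\phi(y)}\int_{B(y,R+1)}|F|^{2}e^{-\phi}.
\end{equation}
The last integral tends to $0$ as $y$ leaves every compact set.

Suppose that $F(p)\notin\overline{F(X)}$. After a constant unitary change of
$s_{1},\dots,s_{k}$ we may assume that $s_{2},\dots,s_{k}$ vanish at $p$. The
closed analytic set
\[
Z=\{F=F(p),\ s_{2}=\dots=s_{k}=0\}\subset Y
\]
contains $p$. It is defined by $k<n$ equations, so it has positive dimension
at each of its points. It misses $X$, so $|s_{1}|=|s|>0$ on $Z$. The function
\[
\psi=-\log|s_{1}|^{2}-\phi
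\]
is therefore smooth near $Z$, with $\ddb\psi=\Theta-\ddb\phi>0$.

On $Z$ the left side of (\ref{est}) is a positive constant. Hence
$\{y\in Z:\psi(y)\geq\psi(p)\}$ is compact, and $\psi|_{Z}$ attains its maximum
at some point $q$. This contradicts the maximum principle. Indeed, take a
nonconstant holomorphic disk $\gamma$ in $Z$ with $\gamma(0)=q$. Then
$\psi\circ\gamma$ is subharmonic and maximal at $0$, hence constant, yet its
Laplacian is positive wherever $\gamma'\neq0$.
\end{proof}

To construct extensions we use the classical $L^{2}$ existence theorem of
Andreotti--Vesentini [AV] and H\"ormander in the following form.

\begin{quote}
$(*)$ {\em Let $(Y,\omega')$ be a complete K\"ahler manifold of dimension
$n\geq2$, and $E$ a hermitian holomorphic line bundle with curvature
$-\omega'$. Every smooth, square integrable, $\db$-closed $E$-valued
$(0,1)$-form equals $\db u$ for a smooth square integrable section $u$ of $E$.}
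\end{quote}

\noindent
This is [D, Th.~5.1] in bidegree $(0,1)$, where the curvature operator is
multiplication by $n-1$. The solution is smooth because $\db$ is elliptic on
sections.

\begin{Lm}\label{ext}
If $k=1$, every $f\in H^{\infty}(X)$ extends to some $F\in\Oh_{\phi}(Y)$.
\end{Lm}

\begin{proof}
Write $s=s_{1}$. Cover $M$ by finitely many coordinate polydisks $U_{j}$, each
of which either misses $C$ or meets it in $\{z_{n}=0\}$, and take a subordinate
smooth partition of unity $(\chi_{j})$. On each sheet over $U_{j}$ put
$f_{j}=0$ in the first case and $f_{j}(z)=f(z_{1},\dots,z_{n-1},0)$ in the
second. Then $h=\sum\chi_{j}f_{j}$ is a smooth bounded extension of $f$. Since
$\sum\chi_{l}=1$ and $\sum\db\chi_{j}=0$,
\[
\db h=s\alpha,\qquad\mbox{where}\quad
\alpha=\sum_{j,l}\frac{f_{j}-f_{l}}{s}\,\chi_{l}\,\db\chi_{j}.
\]
The function $f_{j}-f_{l}$ vanishes on $X$ and is bounded by
$2\|f\|_{\infty}$. By the Schwarz lemma, with $s$ as a local coordinate near
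$C$, the quotient $(f_{j}-f_{l})/s$ is holomorphic and is bounded on the
preimage of each compact subset of $U_{j}\cap U_{l}$. Thus $\alpha$ is a smooth
bounded $(0,1)$-form with values in $L^{-1}$. It is $\db$-closed because
$s\alpha$ is.

Multiply the metric of $L^{-1}$ by $e^{-\phi}$. Its curvature becomes
$-\omega'$, where $\omega'=\Theta-\ddb\phi$. By (a) and (c),
$\epsilon\omega\leq\omega'\leq b\omega$, so $\omega'$ is a complete K\"ahler
metric, and $\alpha$ is square integrable by (b). Now $(*)$ gives a smooth $u$
with $\db u=\alpha$ and $\int_{Y}|u|^{2}e^{-\phi}<\infty$. The function
$F=h-su$ is holomorphic and equals $f$ on $X$. It lies in $\Oh_{\phi}(Y)$ by
(b), since $h$ and $|s|$ are bounded.
\end{proof}

We finish the proof of the theorem by induction on $k$. By (b),
$H^{\infty}(Y)\subset\Oh_{\phi}(Y)$, so $\rho$ preserves norms by
Lemma~\ref{range}. If $k=1$, the same lemma shows that the extension given by
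Lemma~\ref{ext} is bounded, so $\rho$ is onto.

Let $k\geq2$. A generic linear combination of $s_{1},\dots,s_{k}$ vanishes
transversally: off the base locus $C$ by Bertini's theorem, and along $C$ by
hypothesis. After a change of basis we may take it to be $s_{k}$. Put
$M'=\{s_{k}=0\}$ and $Y'=\pi^{-1}(M')$. By the case $k=1$, restriction is an
algebra isomorphism of $H^{\infty}(Y)$ onto $H^{\infty}(Y')$. In particular
$H^{\infty}(Y')$ has no idempotents other than $0$ and $1$, so $Y'$ and $M'$
are connected.

Conditions (a) and (c) pass to $\phi|_{Y'}$. So does (b): the oscillation of
$\phi$ is uniformly bounded on the sheets $W$ over finitely many small
polydisks covering $M$, whence
$\int_{W\cap Y'}e^{-\phi}\leq b\int_{W}e^{-\phi}$, and we sum over $W$. Finally,
$C$ is an $L$-submanifold of $M'$ defined by $k-1$ sections. By induction
$H^{\infty}(Y')$ restricts onto $H^{\infty}(X)$, and so $\rho$ is onto.\qed

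\end{document}
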